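\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{\mathbf F}
\newcommand{\D}{\mathcal D}
\newcommand{\Ha}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the coercivity and Gamma-convergence\\ of the $p$-energy of sphere-valued maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Caselli, Freguglia and Picenni proved that, for maps from an $(n+m)$-dimensional domain into $\Sp^{n-1}$ and $p\to n^-$, a bound on the rescaled $p$-energy makes the Jacobians precompact in the flat topology, and that this energy Gamma-converges to a multiple of the mass of integral $m$-boundaries. We give a short proof of the whole theorem, which uses no ball construction and no result on Ginzburg--Landau functionals.

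The lower bound comes from a Jacobian estimate for fixed $p$, which is linear in the energy and has the sharp leading constant.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns maps $u\in W^{1,p}(\Omega;\Sp^{n-1})$, where $\Omega\subset\R^{n+m}$ and $p$ is slightly smaller than $n$. Such maps may have $m$-dimensional topological singularities, which are recorded by the Jacobian $\star Ju$ and whose cost diverges like $1/(n-p)$. One is therefore led to the energy
\[
E_p(u,\Omega):=(n-p)\int_\Omega|\nabla u|^p\,dx .
\]
Its variational limit as $p\to n^-$ was identified in \cite{CFP25}. Our purpose is to reprove that result by three short arguments.

For compactness, we regard the mollifications $u*\rho_t(x)$ as a single map of $(x,t)$ and apply the coarea formula with the weight $t^{n-p-1}$. This produces a smooth $m$-surface whose area is bounded by the energy and which is exponentially close to the Jacobian.

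For the lower bound, we first take $m=0$, so that the surface is a finite set of signed points. We cancel nearby points of opposite signs, and test the Jacobian against one function of the distance from the remaining positive points. The resulting inequality is linear in the energy, so Fubini's theorem extends it to every $m$.

For the upper bound, we tile the space by orthogonal products of cells and dual cells, and write down a map which on each tile depends only on the dual variable.

\subsection{Main result}

We set $\omega_{n-1}:=\Ha^{n-1}(\Sp^{n-1})$, $\gamma_n:=\omega_{n-1}/n$ and $c_n:=(n-1)^{n/2}\omega_{n-1}$. The following is \cite[Theorem~1.1]{CFP25}.

\begin{teo}\label{main}
Fix integers $n\ge2$, $m\ge0$ and a bounded open set $\Omega\subset\R^{n+m}$ with Lipschitz boundary.
\begin{itemize}
\item[$(i)$] (Compactness and $\Gamma$-liminf inequality) Suppose that $p_k\to n^-$ and that the maps $u_k\in W^{1,p_k}(\Omega;\Sp^{n-1})$ satisfy $\limsup_k E_{p_k}(u_k,\Omega)<+\infty$. Then, along a subsequence, $\F_\Omega(\star Ju_k-\gamma_n\Sigma)\to0$ for some integral $m$-boundary $\Sigma$ in $\Omega$, and
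\[
\liminf_{k\to+\infty}E_{p_k}(u_k,\Omega)\ge c_n\M_\Omega(\Sigma).
\]
\item[$(ii)$] ($\Gamma$-limsup inequality) Given an integral $m$-boundary $\Sigma$ in $\Omega$, one can find maps $u_p\in W^{1,p}(\Omega;\Sp^{n-1})$, $p\in(n-1,n)$, with
\[
\lim_{p\to n^-}\F_\Omega(\star Ju_p-\gamma_n\Sigma)=0,\qquad \limsup_{p\to n^-}E_p(u_p,\Omega)\le c_n\M_\Omega(\Sigma).
\]
\end{itemize}
\end{teo}

We deduce the liminf inequality from the following estimate.

\begin{teo}\label{jac}
Let $V\subset\R^{n+m}$ be bounded and open, let $\psi\in C_c^\infty(V;[0,1])$, and let $\eta$ be a simple unit $m$-covector. If $0<n-p\le\min\{\frac1{16},\frac13\dist(\supp\psi,\partial V)\}$, then every $u\in W^{1,p}(V;\Sp^{n-1})$ satisfies
\begin{equation}\label{eq:jac}
(n-1)^{\frac p2}\omega_{n-1}\,\bigl|\langle\star Ju/\gamma_n,\psi\eta\rangle\bigr|\le\Bigl(1+C\sqrt{n-p}\,\bigl(1+\|\nabla\psi\|_\infty\bigr)\Bigr)E_p(u,V),
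\end{equation}
where $C$ depends only on $n$.
\end{teo}

\begin{rem}
The sharp estimate in \cite[Theorem~4.3]{CFP25} has an error term involving the logarithm of the mass of $\star Ju$, a mass which may be infinite. No such term appears in \eqref{eq:jac}.
\end{rem}

\subsection{Related works}

\subsubsection{Earlier proofs}

The proof of $(i)$ in \cite{CFP25} has three stages: a regularization that lowers the exponent $p$, a multiscale count of dipoles for $m=0$, and the passage to $m>0$ by the method of Alberti, Baldo and Orlandi \cite{ABO05}, which selects fine grids adapted to the energy. As reported in \cite{CFP25}, a different proof of $(i)$ for closed manifolds is contained in Stern's thesis \cite[Chapter~12]{Ste}. Canevari, Le, Oliver-Bonafoux and Orlandi \cite{CLOO} treat more general targets, combining the ball construction of Jerrard and Sandier \cite{Jer,San} with deformation onto grids.

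More recently, Caselli, Freguglia and Picenni pointed out a very short proof of the compactness statement \cite[Remark~5.2]{CFP26}. It follows their treatment of fractional energies, which is a reduction to the Ginzburg--Landau compactness theorem of \cite{ABO05}, and so it rests on the ball construction and the grid selection behind that theorem.

For $(ii)$, the proof in \cite{CFP25} quotes an approximation by polyhedral boundaries of multiplicity one from \cite{ABO05} and a construction of maps with prescribed singularities from \cite{ABO03}.

We use none of these results. Beyond basic facts on Sobolev spaces and convex sets, we need the maximal inequality, the coarea formula, the theorems of Sard and Hopf, and the classical theory of integral currents.

\subsubsection{Origin of the ideas}

Extending a sphere-valued map by averages, and estimating the first height at which the extension leaves a neighborhood of the sphere, is an idea of Bourgain, Brezis and Mironescu \cite{BBM}. The use of level sets and of the coarea formula goes back to \cite{ABL,ABO03}, and averaging over the center of a projection to \cite{HL}. The nearest-neighbor pairing of singularities, and the remark that it controls distances up to a factor two, are adapted from the proof of \cite[Theorem~4.3]{CFP25}. Here the pairing is applied to a set whose cardinality is already under control, and this is why no count over scales is needed. The scheme of a Jacobian estimate followed by slicing is due to Jerrard and Soner \cite{JS}. Finally, defining a map on dual skeleta is standard in obstruction theory. The tiling by which we transfer it to $\R^{n+m}$ comes from Moreau's proximal map \cite{Mor}, and is a version of the mixed complex of \cite{Ede}.

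\subsection{Organization of the paper}

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:approx} approximates the Jacobian by a level set, and Section~\ref{sec:zero} proves Theorem~\ref{jac} for $m=0$. Both theorems are proved in full in Section~\ref{sec:gen}. In Section~\ref{sec:app}, two standard lemmas on currents are derived from their textbook forms.

\section{Definitions and notation}\label{sec:def}

Throughout, $\ep:=n-p$, and $B_r$ is the ball of radius $r$ about the origin of $\R^n$. Unless we say otherwise, the constants $c,C>0$ depend only on $n$ and $m$.

\subsection{Currents and flat norm}

Our reference for currents is \cite{Fed}. We write $\D^m(U)$ for the test $m$-forms on an open set $U$, $\M_U$ for the mass in $U$, and $|\Sigma|$ for the variation measure of $\Sigma$. Oriented submanifolds and polyhedra are identified with the currents they induce. An \emph{integral $m$-boundary} in $U$ is the boundary in $U$ of an integral $(m+1)$-current; both currents are integer rectifiable and have finite mass. As in \cite{CFP25}, the flat norm is
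\[
\F_U(\Sigma):=\inf\{\M_U(S):\partial S=\Sigma\text{ in }U\}=\sup\{\langle\Sigma,\psi\rangle:\psi\in\D^m(U),\ \|d\psi\|_\infty\le1\}.
\]

The next two lemmas are the versions, relative to $\Omega$, of the Federer--Fleming compactness theorem and of the polyhedral approximation theorem.

\begin{lemma}\label{lem:FF}
Let $\Omega\Subset U$ be bounded open sets. Let $Z_k$ be integral $m$-currents in $U$ with $\partial Z_k=0$ in $U$ and $\sup_k\M_U(Z_k)<+\infty$, each of which is an integral boundary in $\Omega$. Then a subsequence converges with respect to $\F_\Omega$ to an integral boundary in $\Omega$.
\end{lemma}

\begin{lemma}\label{lem:poly}
Let $\Sigma$ be an integral $m$-boundary in a bounded Lipschitz open set $\Omega$, and let $\theta>0$. Then there is an integral polyhedral $(m+1)$-chain $P$ in $\R^{n+m}$ with $\F_\Omega(\partial P-\Sigma)\le\theta$ and $|\partial P|(\overline\Omega)\le\M_\Omega(\Sigma)+\theta$.
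\end{lemma}

\subsection{Jacobians}

For $u\in W^{1,n-1}(U;\Sp^{n-1})$, let $ju$ be the pull-back of the volume form of $\Sp^{n-1}$. We work with the normalized Jacobian $Tu:=\star Ju/\gamma_n$, namely
\begin{equation}\label{eq:T}
\langle Tu,\psi\rangle=\frac{(-1)^{m+1}}{\omega_{n-1}}\int_U d\psi\wedge ju\qquad\forall\psi\in\D^m(U).
\end{equation}
Since $\nabla u$ has rank at most $n-1$ and $|ju|$ is the product of its $n-1$ largest singular values, the arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:AMGM}
|ju|\le(n-1)^{-\frac{n-1}2}|\nabla u|^{n-1}.
\end{equation}

For $a\in B_{1/2}$ and $z\ne a$, let $\pi_a(z)$ be the point where the half-line from $a$ through $z$ meets $\Sp^{n-1}$. Then $\pi_a$ is the identity on $\Sp^{n-1}$ and $|\nabla\pi_a(z)|\le C/|z-a|$. If $a$ is a regular value of a smooth map $v:U\to\R^n$, then
\begin{equation}\label{eq:level}
T(\pi_a\circ v)=v^{-1}(a),
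\end{equation}
with the preimage orientation. This is Stokes' theorem: the form $j(\pi_a\circ v)$ is closed away from $v^{-1}(a)$, and near that set $v$ is part of a system of coordinates. Moreover, $v^{-1}(a)$ bounds the preimage under $\pi_a\circ v$ of any regular value. Hence it is an integral boundary in every open set $\Omega\Subset U$.

\section{Quantitative approximation of Jacobians by level sets}\label{sec:approx}

The following proposition is used twice, once for compactness and once for the lower bound.

\begin{prop}\label{prop:approx}
Let $U\Subset V\subset\R^{n+m}$ be bounded open sets, and let $0<s\le\dist(U,\partial V)$ and $0<\ep\le1/2$. For every $u\in W^{1,p}(V;\Sp^{n-1})$ there is a regular level set $Z$ of a smooth map $U\to\R^n$ such that
\[
\M_U(Z)\le Cs^{-\ep}E_p(u,V),\qquad\F_U(Tu-Z)\le C\,\frac{s^{1-\ep}}{\ep}\,E_p(u,V).
\]
\end{prop}

\begin{proof}
Set $E:=E_p(u,V)$, and let $G$ be the Hardy--Littlewood maximal function of $|\nabla u|$, extended by zero outside $V$. Since $3/2\le p\le n$, we have $\int G^p\le CE/\ep$.

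Fix a smooth mollifier $\rho$ supported in the unit ball, and set $w(x,t):=u_t(x):=u*\rho_t(x)$ on $U\times(0,s)$. Letting the derivatives fall either on $\rho_t$ or on $u$, we see that the full gradient of $w$ satisfies
\[
|\nabla w(x,t)|\le C\min\{1/t,\,G(x)\}.
\]
Integrating in $t$, we get $1-|w(x,t)|\le CtG(x)$ for almost every $x$, so that $|w(x,t)|<1/2$ forces $t>c/G(x)$. Therefore the coarea formula yields
\begin{equation}\label{eq:coarea}
\begin{split}
\int_{B_{1/2}}da\int_{w^{-1}(a)}t^{\ep-1}\,d\Ha^{m+1}&\le\int_{\{|w|<1/2\}}t^{\ep-1}|\nabla w|^n\,dx\,dt\\
&\le C\int_Udx\int_{c/G(x)}^{+\infty}t^{-p-1}\,dt\le C\int_UG^p\,dx\le\frac{CE}\ep.
\end{split}
\end{equation}

Next we look at the limit $t\to0$. At almost every $x$, the pair $(u_t,\nabla u_t)$ tends to $(u,\nabla u)$. Since $\pi_a\circ u=u$, at these points $j(\pi_a\circ u_t)\to ju$ uniformly in $a\in B_{1/2}$. In addition,
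\[
\int_{B_{1/2}}|j(\pi_a\circ u_t)(x)|\,da\le CG(x)^{n-1}\int_{B_{1/2}}\frac{da}{|u_t(x)-a|^{n-1}}\le CG(x)^{n-1}.
\]
By dominated convergence, $j(\pi_a\circ u_t)\to ju$ in $L^1(U\times B_{1/2})$. Hence there is a sequence $t_i\to0$ such that $T(\pi_a\circ u_{t_i})\to Tu$ as currents for almost every $a$.

By Sard's theorem and \eqref{eq:coarea}, we can fix such a point $a$ which is a regular value of $w$ and of every $u_{t_i}$, and for which the manifold $W:=w^{-1}(a)$ satisfies $\int_Wt^{\ep-1}\,d\Ha^{m+1}\le CE/\ep$. Its slices $Z_t:=u_t^{-1}(a)$ are regular level sets for almost every $t$, by Sard's theorem for the function $t$ on $W$. The coarea formula on $W$ gives
\[
\int_0^st^{\ep-1}\Ha^m(Z_t)\,dt\le\frac{CE}{\ep},\qquad\text{while}\qquad\int_0^st^{\ep-1}\,dt=\frac{s^\ep}\ep.
\]
So one of the regular slices, which we call $Z$, has $\M_U(Z)\le Cs^{-\ep}E$.

Finally, up to a sign, $Z-Z_{t_i}$ is the boundary in $U$ of the projection of the part of $W$ between the two slices. Thus
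\[
\F_U(Z-Z_{t_i})\le\Ha^{m+1}(W)\le s^{1-\ep}\int_Wt^{\ep-1}\,d\Ha^{m+1}\le C\,\frac{s^{1-\ep}}\ep\,E.
\]
Since $Z_{t_i}\to Tu$ by \eqref{eq:level}, and the flat norm is lower semicontinuous, the proof is complete.
\end{proof}

\section{The zero-dimensional case}\label{sec:zero}

When $m=0$, the level set $Z$ consists of finitely many points with signs. The test function below is modeled on $1-|x|^\ep$, which is extremal for a single vortex. It changes by at most $\ep$ when the distance is doubled, and for this reason it hardly sees the points that we cancel.

\begin{proof}[Proof of Theorem~\ref{jac} when $m=0$]
Composing $u$ with a reflection changes the sign of $Tu$, so it is enough to bound $\langle Tu,\psi\rangle$ from above. Set
\[
E:=E_p(u,V),\qquad r:=\ep^{\frac1{2\ep}},\qquad h:=\ep^\ep-r^\ep.
\]
Then $r<\ep$ and $r^\ep=\sqrt\ep$. Since $\ep^\ep\ge1-\ep|\log\ep|\ge1-\sqrt\ep$, we also have $h\ge1-2\sqrt\ep\ge1/2$. We apply Proposition~\ref{prop:approx} with $s=\ep r$, taking as $U$ the open $2\ep$-neighborhood of $\supp\psi$. We obtain a finite set $Z$ of signed points with
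\begin{equation}\label{eq:Z}
\ep\,\M_U(Z)\le C\sqrt\ep\,E,\qquad\F_U(Tu-Z)\le Cr^{1-\ep}E\le C\sqrt\ep\,E.
\end{equation}

Go through the negative points $z$ of $Z$ in any order. Pair each of them with a nearest positive point $y$ that is not yet paired, provided there is one with $|y-z|<\ep$. Let $A$ be the set of positive points in $\supp\psi$ that remain unpaired, and let $N$ be its cardinality. Each pair contributes at most $\ep\|\nabla\psi\|_\infty$ to $\langle Z,\psi\rangle$, and $0\le\psi\le1$. Hence \eqref{eq:Z} gives
\begin{equation}\label{eq:psiN}
\langle Tu,\psi\rangle\le N+C\sqrt\ep\,\|\nabla\psi\|_\infty E.
\end{equation}

It remains to estimate $N$, and we may assume that $N\ge1$. Set $\delta(x):=\dist(x,A)$. The points of $A$ were available at every step of the pairing. Therefore $\delta(z)\ge\ep$ if $z$ is an unpaired negative point, while every pair $(y,z)$ satisfies $|y-z|\le\delta(z)$, and hence $\delta(y)\le2\delta(z)$.

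Let $f:[0,+\infty)\to[0,h]$ be equal to $h$ on $[0,r]$, to $\ep^\ep-t^\ep$ on $[r,\ep]$, and to $0$ afterwards. Since $0\le-f'(t)\le\ep/t$, we have $f(2t)\ge f(t)-\ep$. It follows that the function $\varphi:=f\circ\delta\ge0$ equals $h$ on $A$, vanishes at the unpaired negative points, and satisfies $\varphi(y)\ge\varphi(z)-\ep$ for every pair. Thus
\[
\langle Z,\varphi\rangle\ge hN-\ep\,\M_U(Z).
\]
Moreover, $\varphi$ has compact support in $U$ and Lipschitz constant at most $\ep r^{\ep-1}$. By mollification it is admissible in \eqref{eq:T} and in the flat norm, so \eqref{eq:Z} yields
\begin{equation}\label{eq:below}
hN\le\langle Tu,\varphi\rangle+C\sqrt\ep\,E.
\end{equation}

On the other hand, $|\nabla\varphi|\le\ep\delta^{\ep-1}$ on $D:=\{r<\delta<\ep\}$, and $\nabla\varphi=0$ almost everywhere else. Furthermore,
\[
\ep\int_D\delta^{-p}\,dx\le\ep N\int_{B_\ep\setminus B_r}|x|^{-p}\,dx=\omega_{n-1}hN.
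\]
Young's inequality with the conjugate exponents $q=p/(n-1)$ and $q'=p/(1-\ep)$, together with \eqref{eq:AMGM}, now gives
\[
\omega_{n-1}\langle Tu,\varphi\rangle\le\ep\int_D|ju|\,\delta^{\ep-1}\,dx\le\frac1q\,(n-1)^{-\frac p2}E+\frac1{q'}\,\omega_{n-1}hN.
\]
We insert this in \eqref{eq:below} and absorb the last term. Since $q\le2$, we find
\[
(n-1)^{\frac p2}\omega_{n-1}hN\le(1+C\sqrt\ep)E.
\]
As $1/h\le1+4\sqrt\ep$, this inequality and \eqref{eq:psiN} prove \eqref{eq:jac}.
\end{proof}

\section{Proof of the main results in every dimension and codimension}\label{sec:gen}

\subsection{Compactness and lower bound}

\begin{proof}[Proof of Theorem~\ref{jac} when $m>0$]
Choose orthonormal coordinates $(x,y)\in\R^n\times\R^m$ in which $\eta=dy_1\wedge\dots\wedge dy_m$. Only derivatives in $x$ appear in $d(\psi\eta)\wedge ju$, so Fubini's theorem gives
\[
\langle Tu,\psi\eta\rangle=\pm\int_{\R^m}\bigl\langle T(u(\cdot,y)),\psi(\cdot,y)\bigr\rangle\,dy.
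\]
The hypotheses of the theorem hold on almost every slice $\{x:(x,y)\in V\}$. We apply the case $m=0$ there and integrate in $y$.
\end{proof}

\begin{proof}[Proof of $(i)$ in Theorem~\ref{main}]
By reflection across the Lipschitz boundary (see \cite[Section~15.6]{BM}), the maps $u_k$ extend to sphere-valued maps on a fixed bounded open set $V\Supset\Omega$, with $E_{p_k}(u_k,V)\le C_\Omega E_{p_k}(u_k,\Omega)$. Fix an open set $U$ with $\Omega\Subset U\Subset V$. For large $k$, Proposition~\ref{prop:approx} with $\ep_k=n-p_k$ and $s=2^{-1/\ep_k}$ provides regular level sets $Z_k$ with
\[
\sup_k\M_U(Z_k)<+\infty,\qquad\F_U(Tu_k-Z_k)\to0.
\]
By Lemma~\ref{lem:FF}, along a subsequence $\F_\Omega(Tu_k-\Sigma)\to0$ for some integral $m$-boundary $\Sigma$ in $\Omega$.

Let $\vec\Sigma$ be the orientation of $\Sigma$, which is a simple unit $m$-vector $|\Sigma|$-almost everywhere. Given $\theta\in(0,1)$, we can find finitely many disjoint compact sets $K_i\subset\Omega$ and simple unit $m$-covectors $\eta_i$ such that
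\[
\langle\eta_i,\vec\Sigma\rangle\ge1-\theta\quad\text{on }K_i,\qquad\sum_i|\Sigma|(K_i)\ge\M_\Omega(\Sigma)-\theta.
\]
Let $V_i\subset\Omega$ be disjoint open neighborhoods of the sets $K_i$. For all $\psi_i\in C_c^\infty(V_i;[0,1])$, Theorem~\ref{jac} gives
\[
\liminf_{k\to+\infty}E_{p_k}(u_k,\Omega)\ge\sum_i\liminf_{k\to+\infty}E_{p_k}(u_k,V_i)\ge c_n\sum_i\langle\Sigma,\psi_i\eta_i\rangle.
\]
When each $\psi_i$ tends pointwise to the indicator function of $K_i$, the right-hand side tends to a limit which is at least $c_n(1-\theta)(\M_\Omega(\Sigma)-\theta)$. We conclude by letting $\theta\to0$.
\end{proof}

\subsection{Upper bound}

We construct the recovery maps for polyhedral boundaries with arbitrary multiplicities. The only topological ingredient is Hopf's theorem \cite[Chapter~5]{Hir}: a continuous map from the boundary of a compact connected oriented $n$-manifold into $\Sp^{n-1}$ extends to the whole manifold if its total degree is zero. By smoothing and projecting, Lipschitz data then have Lipschitz extensions.

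\begin{prop}\label{prop:upper}
Let $P$ be an integral polyhedral $(m+1)$-chain in $\R^{n+m}$. Then there are maps $u_p\in W^{1,p}(\Omega;\Sp^{n-1})$ such that $\F_\Omega(Tu_p-\partial P)\to0$ and $\limsup E_p(u_p,\Omega)\le c_n|\partial P|(\overline\Omega)$ as $p\to n^-$.
\end{prop}

\begin{proof}
In this proof the constants may also depend on $\Omega$ and $P$, but not on $p$. We may assume that $\ep$ is small, and we set $\lambda:=\ep^{1/(2n)}$.

\smallskip\noindent\emph{Step 1: the tiling.}
Choose finitely many non-constant affine functions $\ell_i$ such that every simplex of $P$ is an intersection of half-spaces $\{\ell_i\ge0\}$. Prescribing the sign ($+$, $0$ or $-$) of each $\ell_i$ partitions $\R^{n+m}$ into relatively open convex cells. After orienting them, we can write
\[
P=\sum_{\dim\tau=m+1}b_\tau\,\tau,\qquad\partial P=\sum_{\dim\sigma=m}d_\sigma\,\sigma,\qquad d_\sigma=\sum_\tau[\tau:\sigma]\,b_\tau,
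\]
where $[\tau:\sigma]$ is the incidence number. At all points of a cell $\sigma$, the convex function $F:=\sum_i|\ell_i|$ has the same subdifferential, namely
\[
\sigma^*:=\sum_{\ell_i\ne0\text{ on }\sigma}\operatorname{sign}(\ell_i)\nabla\ell_i+\sum_{\ell_i=0\text{ on }\sigma}[-1,1]\,\nabla\ell_i.
\]
This is a compact convex polytope, orthogonal to $\sigma$ and of complementary dimension. These polytopes form the dual complex of the arrangement (see \cite[Lecture~7]{Zie}): the faces of $\sigma^*$ are the $\tau^*$ with $\sigma\subset\overline\tau$, and two dual cells can meet only in a common face. We orient $\sigma^*$ so that $\sigma\times\sigma^*$ is positively oriented. If $\sigma$ is an $m$-face of an $(m+1)$-cell $\tau$, with outer normal $\nu$, then $\tau^*$ is the face of $\sigma^*$ with outer normal $-\nu$, and hence
\begin{equation}\label{eq:incidence}
[\sigma^*:\tau^*]=(-1)^{m+1}[\tau:\sigma].
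\end{equation}

Every $x\in\R^{n+m}$ can be written in exactly one way as $x=y+\lambda\xi$ with $\xi$ a subgradient of $F$ at $y$, because this says that $y$ minimizes $F(y)+|x-y|^2/(2\lambda)$. By the monotonicity of the subdifferential, the map $x\mapsto\xi(x)$ is $(1/\lambda)$-Lipschitz. Thus the \emph{tiles} $\sigma+\lambda\sigma^*$ partition $\R^{n+m}$, and each of them is an orthogonal product. If $\Omega_k$ denotes the part of $\Omega$ covered by the tiles with $\dim\sigma\le k$, then $|\Omega_k|\le C\lambda^{n+m-k}$.

\smallskip\noindent\emph{Step 2: the maps.}
We define a continuous map $g$ from the dual complex into $\overline{B_1}$, Lipschitz on each dual cell and independent of $p$, by increasing dimension.
\begin{itemize}
\item On the dual cells of dimension at most $n-2$, it is a fixed point of $\Sp^{n-1}$.
\item On each $(n-1)$-cell $\tau^*$, it is a map into $\Sp^{n-1}$ of degree $(-1)^{m+1}b_\tau$.
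\item On the boundary of an $n$-cell $\sigma^*$, it now has degree $d_\sigma$, by \eqref{eq:incidence}. We choose $|d_\sigma|$ disjoint closed balls in the interior of $\sigma^*$, and map each onto $\overline{B_1}$ by a similarity whose determinant has the sign of $d_\sigma$. By Hopf's theorem, $g$ extends to the rest of $\sigma^*$ with values in $\Sp^{n-1}$.
\item On the cells of higher dimension, it is any Lipschitz extension.
\end{itemize}
The map $v(x):=g(\xi(x))$ is $(C/\lambda)$-Lipschitz. We take
\[
u_p:=\frac{v-a}{|v-a|},\qquad\text{so that}\qquad|\nabla u_p|\le\frac C{\lambda|v-a|},
\]
for a suitable $a\in B_{1/2}$. For every $z$, the integrals of $\ep|z-a|^{-p}$ and of $|z-a|^{1-n}$ over $a\in B_{1/2}$ are at most $C$. Therefore, by averaging, we can choose $a$ such that $1/|v-a|\in L^p(\Omega)$, whence $u_p\in W^{1,p}(\Omega;\Sp^{n-1})$, and
\begin{equation}\label{eq:average}
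\ep\int_{\Omega_{m-1}}|\nabla u_p|^p\,dx+\int_{\Omega_m}|\nabla u_p|^{n-1}\,dx\le C\bigl(\lambda^{-p}|\Omega_{m-1}|+\lambda^{1-n}|\Omega_m|\bigr)\le C\lambda.
\end{equation}

\smallskip\noindent\emph{Step 3: the energy.}
The set $\Omega_{m-1}$ contributes at most $C\lambda$ to $E_p(u_p,\Omega)$, and the set $\{|v|=1\}$ at most $C\ep\lambda^{-n}=C\sqrt\ep$. The rest of $\Omega$ is covered by $|d_\sigma|$ cylinders along each $m$-cell $\sigma$. In each of them, up to isometries, $u_p=x'/|x'|$, where $x'\in\R^n$ is the variable normal to $\sigma$ and $|x'|\le C\lambda\le1$. There $|\nabla u_p|=\sqrt{n-1}/|x'|$, and $\ep\int_{B_1}|x'|^{-p}\,dx'=\omega_{n-1}$. Hence
\[
E_p(u_p,\Omega)\le(n-1)^{\frac p2}\omega_{n-1}\,|\partial P|\bigl(\{\dist(\cdot,\Omega)\le C\lambda\}\bigr)+C\lambda+C\sqrt\ep,
\]
and the right-hand side tends to $c_n|\partial P|(\overline\Omega)$.

\smallskip\noindent\emph{Step 4: the Jacobian.}
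Let $\psi\in\D^m(\Omega)$ with $\|d\psi\|_\infty\le1$. We split the integral \eqref{eq:T} over the tiles. The set $\Omega_m$ contributes $O(\lambda)$ by \eqref{eq:average}, and $u_p$ is constant on the tiles of the cells of dimension at least $m+2$.

On the tile of an $(m+1)$-cell $\tau$, the form $ju_p$ is the pull-back of the form $\beta:=j\bigl(\frac{g-a}{|g-a|}\bigr)$ on $\tau^*$, for which $|\beta|\le C$ and $\int_{\tau^*}\beta=(-1)^{m+1}\omega_{n-1}b_\tau$. So this tile contributes
\[
\frac{(-1)^{m+1}}{\omega_{n-1}}\int_{\tau^*}\Bigl(\int_{\tau+\lambda\xi}d\psi\Bigr)\beta(\xi)=b_\tau\int_\tau d\psi+O(\lambda).
\]
Indeed, by Stokes' theorem, the integrals of $d\psi$ over $\tau+\lambda\xi$ and over $\tau$ differ by its integral over $\partial\tau+[0,\lambda]\xi$, and this set has area $O(\lambda)$ in $\Omega$. Summing over $\tau$, we conclude that $\F_\Omega(Tu_p-\partial P)\le C\lambda$.
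\end{proof}

\begin{proof}[Proof of $(ii)$ in Theorem~\ref{main}]
Let $P_i$ be given by Lemma~\ref{lem:poly} with $\theta=1/i$. We take as $u_p$ the map that Proposition~\ref{prop:upper} associates with $P_{i(p)}$, where $i(p)\to+\infty$ slowly enough as $p\to n^-$.
\end{proof}

\begin{rem}
Statement $(ii)$ also holds if $\Sigma=\partial S$ has infinite mass, with $S$ integer rectifiable and of finite mass. In that case only the flat convergence has to be checked, and it follows by approximating $S$ in mass with integral currents.
\end{rem}

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:FF}]
Fix $\delta>0$ such that $\{\dist(\cdot,\Omega)\le2\delta\}\subset U$. By slicing \cite[4.2.1]{Fed}, there is $\delta_k\in(\delta,2\delta)$ such that the restriction $Y_k$ of $Z_k$ to $\{\dist(\cdot,\Omega)<\delta_k\}$ is an integral current in $\R^{n+m}$, with $\M(Y_k)+\M(\partial Y_k)$ bounded in $k$. The support of $\partial Y_k$ has distance at least $\delta$ from $\Omega$.

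The deformation theorem \cite[4.2.9]{Fed}, applied on one fixed grid of size much smaller than $\delta$, gives
\[
Y_k=P_k+Q_k+\partial S_k.
\]
Here $P_k$, $Q_k$, $S_k$ are integral currents with uniformly bounded masses and supports, $P_k$ is an integer combination of $m$-faces of the grid, and $Q_k$ is supported near $\supp\partial Y_k$, hence outside $\overline\Omega$. (For $m=0$, one just moves each point to a vertex of the grid.) There are finitely many possibilities for $P_k$, so $P_k=P$ along a subsequence.

The masses of $\partial S_k$ are bounded as well. By the compactness theorem \cite[4.2.17]{Fed}, along a further subsequence $S_k-S=R_k+\partial R_k'$, where $S$, $R_k$, $R_k'$ are integral currents and $\M(R_k)\to0$. Let $\Sigma$ be the restriction of $P+\partial S$ to $\Omega$. Then $Z_k-\Sigma=\partial R_k$ in $\Omega$. This shows both that $\F_\Omega(Z_k-\Sigma)\to0$ and that $\Sigma$ is an integral boundary.
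\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Patching together the vertical directions of the Lipschitz charts, we obtain a smooth compactly supported vector field that points transversally outwards along $\partial\Omega$. Its flow satisfies $\Phi_t(\Omega)\supset\overline\Omega$ for $t>0$. Then $\Sigma_t:=(\Phi_t)_\sharp\Sigma$ is an integral boundary in $\Phi_t(\Omega)$. As $t\to0$, its mass tends to $\M_\Omega(\Sigma)$, and $\F_\Omega(\Sigma_t-\Sigma)\to0$ by the homotopy formula. Fix a small $t$. By slicing an integral current bounded by $\Sigma_t$, we find a compactly supported integral current $S$ in $\R^{n+m}$ with $\partial S=\Sigma_t$ near $\overline\Omega$.

For every $\kappa>0$, the approximation theorem \cite[4.2.20]{Fed} provides an integral polyhedral chain $P$ and a $C^1$ diffeomorphism $\Psi$ of $\R^{n+m}$ with
\[
\operatorname{Lip}\Psi\le1+\kappa,\qquad|\Psi-\mathrm{id}|\le\kappa,\qquad\M(P-\Psi_\sharp S)+\M(\partial P-\Psi_\sharp\partial S)\le\kappa.
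\]
For small $\kappa$, we deduce that $|\partial P|(\overline\Omega)\le(1+\kappa)^m\M(\Sigma_t)+\kappa$. By the homotopy formula, we also have $\F_\Omega(\partial P-\Sigma_t)\le\kappa+C\kappa\,\M(\partial S)$. It suffices to take first $t$ and then $\kappa$ small enough.
\end{proof}

\end{document}
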